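\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\KK{\mathbb K}
\def\TT{\mathbb T}
\def\cA{\mathcal A}
\def\bP{\mathbf P}

\title{\bf One spectrum determines an analytic hybrid manifold\\ with a generic flat connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider spaces made of closed real-analytic surfaces joined by segments. Among such spaces with gluing data in general position, one Laplace spectrum determines the incidence graph, the length of each segment, the area of each surface and the Green functions at the gluing points. Suppose moreover that each surface is orientable, has genus at least two and carries at least three gluing points. Then one spectrum of the Laplacian coupled to a generic flat $SU(2)$-connection determines the space up to isometry within this class. The analytic metrics are arbitrary: genericity concerns only finitely many parameters.
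\end{abstract}

\section{Introduction}

A \emph{hybrid manifold} is a connected space $X$ made of closed connected Riemannian surfaces $M_1,\dots,M_m$ and of $n\ge1$ segments with lengths $l_1,\dots,l_n$. The $N=2n$ ends of the segments are attached to distinct points $q_1,\dots,q_N$ of $M=\bigsqcup M_i$, so that the $e$-th segment joins $q_{2e-1}$ to $q_{2e}$. We call $X$ \emph{analytic} if the metric of $M$ is real-analytic.

A Laplace type operator $H$ on $X$ is obtained by coupling the Laplacians of the pieces at each $q_j$, see \cite{BG,PRY}. We use the couplings described by Hermitian matrices
\[
\begin{pmatrix}\alpha_j&\beta_j\\ \bar\beta_j&\gamma_j\end{pmatrix},\qquad \beta_j\ne0,
\]
which form an open dense set of local boundary conditions. We allow $H$ to act on sections of a flat $SU(2)$-bundle $V$ over $X$. This describes a particle of spin $1/2$ in the presence of non-abelian Aharonov--Bohm fluxes. The trivial bundle gives two copies of the operator on functions, and we call this the \emph{scalar case}.

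Pankrashkin, Roganova and Yeganefar \cite{PRY} expanded $\Tr(H+z^2)^{-2}$ for large $z$ in the scalar case. They recovered the total area, the total length, the number of segments and the Euler characteristic. Assuming the heat coefficients of the surfaces to be known, they also recovered generic values of $\alpha_j,|\beta_j|,\gamma_j$. The areas and lengths of the individual pieces were left open. For metric graphs much more is known: under mild combinatorial assumptions, graphs with rationally independent edge lengths are distinguished by their spectra \cite{GS,KN}. Our aim is a theorem of that kind for hybrid manifolds. The difficulty is that a surface depends on infinitely many parameters and need not be determined by its own spectrum \cite{Su,Vi}.

Let $\Delta$ be the Laplacian of $V$ over $M$, and let $G(x,y;z)$ be the kernel of $(\Delta+z^2)^{-1}$. The \emph{Weyl matrix} $Q(z)$ has the $2\times2$ blocks
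\[
Q_{jk}=G(q_j,q_k;z)\quad(j\ne k),\qquad
Q_{jj}=\lim_{x\to q_j}\Big(G(x,q_j;z)+\frac{\ln d(x,q_j)}{2\pi}\Big).
\]
Throughout, a prime refers to a second hybrid manifold $X'$, and spectra are counted with multiplicity. Our first result needs no genericity. For $w\in\RR$, let $H_w$ be the operator obtained by replacing every $\alpha_j$ by $\alpha_j+w$.

\begin{theorem}\label{th1}
Let $X$ and $X'$ be analytic. If $H$ and $H'$ are isospectral, then $H_w$ and $H'_w$ are isospectral for all $w\in\RR$.
\end{theorem}

In subsection \ref{ssgen} we define \emph{general position}. This is an explicit condition on the gluing points, the lengths and the couplings. It holds for almost all values of these parameters, for any analytic surfaces none of which has a periodic geodesic flow.

\begin{theorem}\label{th2}
Let $X$ and $X'$ be analytic and in general position, and let $H$ and $H'$ be isospectral. Then $n=n'$ and, after renumbering the segments and their ends:
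\begin{itemize}
\item $l_e=l'_e$ and $(\alpha_j,|\beta_j|,\gamma_j)=(\alpha'_j,|\beta'_j|,\gamma'_j)$ for all $e$ and $j$;
\item $q_j,q_k$ lie on one surface if and only if $q'_j,q'_k$ do, and then their distances on these surfaces agree;
\item $\Delta$ and $\Delta'$ are isospectral;
\item $Q_{jj}=Q'_{jj}$ and $\tr(Q_{jk}Q_{kj})=\tr(Q'_{jk}Q'_{kj})$ for all $j,k$.
\end{itemize}
In the scalar case $Q=Q'$, and corresponding surfaces have equal areas.
\end{theorem}

Our main result is that a generic connection makes the metrics themselves audible.

\begin{theorem}\label{th3}
In Theorem \ref{th2}, assume also that each surface of $X$ and of $X'$ is orientable, has genus at least two, carries at least three gluing points, and satisfies the following two conditions:
\begin{itemize}
\item its holonomy representation into $SU(2)$ is faithful;
\item none of its nontrivial isometries takes a gluing point to a gluing point.
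\end{itemize}
Then there is an isometry $X\to X'$ which takes each $q_j$ to $q'_j$ and identifies the flat bundles over $M$ and $M'$.
\end{theorem}

The last two conditions also hold almost everywhere. For example, attach two loops of wire to an arbitrary orientable analytic surface of genus at least two, and choose the gluing data and the connection at random. Then the resulting spectrum determines the surface among all spaces allowed in Theorem \ref{th3}. We stress that the hypotheses concern both $X$ and $X'$, and that we do not recover the metrics in the scalar case.

Other uniqueness theorems for surfaces restrict the metric or use many operators. Wolpert \cite{Wo} treats generic hyperbolic surfaces, and Zelditch \cite{Ze} a class of analytic surfaces of revolution. The paper \cite{DD} gives local uniqueness in negative curvature when the length spectrum is exponentially separated. Colbois, Provenzano and Savo \cite{CPS} recover the area and the conformal class of any metric from the ground states of infinitely many flat line bundles. Point interactions on manifolds go back to \cite{CdV}, and their wave trace in dimension three is studied in \cite{Hi}.

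We complete the expansion of \cite{PRY} by all its exponentially small terms and show that, for analytic metrics, the completed expansion loses no information. The idea of separating a wave trace into exact pieces by analyticity comes from the work of Eskin, Ralston and Trubowitz \cite{ERT} on periodic potentials. We carry it out with the constructible functions of \cite{CM}. The logarithm in the expansion then behaves as an independent variable, which gives Theorem \ref{th1} (Section 3). Section 4 uses the lengths of the segments to extract the Weyl matrix. In Section 5 the holonomy labels geodesics by their homotopy classes, and uniformization recovers the metric.

\section{The operator on a hybrid manifold}

\subsection{Boundary conditions and the trace formula}

Fix a parallel $SU(2)$-frame along each segment. This identifies the fibres at the $q_j$ with $\CC^2$. Near $q_j$, a section in the domain of $H$ has the form $-\frac1{2\pi}a_j\ln d(x,q_j)+b_j+o(1)$ on $M$. Let $u_j$ and $v_j$ be its value and its outward derivative at the adjacent end of the segment. The boundary conditions are
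\[
b_j=\alpha_ja_j+\beta_jv_j,\qquad u_j=\bar\beta_ja_j+\gamma_jv_j .
\]
This is the case $B=1$ of \cite{PRY}.

We regard $2N\times2N$ matrices as $N\times N$ arrays of $2\times2$ blocks. Let $\alpha,\beta,\gamma$ be the diagonal matrices with scalar blocks $\alpha_j,\beta_j,\gamma_j$. Put $\omega_e=e^{-l_ez}$. Let $\Omega$ have the scalar block $\omega_e$ in the positions $(2e-1,2e)$ and $(2e,2e-1)$, and zeros elsewhere. The Weyl matrix of the Neumann segments is $Q^{\rm seg}=z^{-1}(1+\Omega)(1-\Omega)^{-1}$. Define
\begin{gather*}
C=(1-z\gamma)+(1+z\gamma)\Omega,\qquad P(z,w)=\det(Q-S-w),\\
S=\alpha+\beta(Q^{\rm seg}-\gamma)^{-1}\bar\beta=\alpha+z\beta(1-\Omega)C^{-1}\bar\beta ,
\end{gather*}
and write $\partial=(2z)^{-1}d/dz$. Let $H^{\rm dec}$ be the direct sum of $\Delta$ and the Neumann Laplacians. Krein's formula \cite{BGP} gives, for large $z>0$,
\[
\Tr\big[(H+z^2)^{-1}-(H^{\rm dec}+z^2)^{-1}\big]
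=\partial\ln\det\begin{pmatrix}Q-\alpha&-\beta\\-\bar\beta&Q^{\rm seg}-\gamma\end{pmatrix}.
\]
Taking the Schur complement and applying $-\partial$, we obtain
\begin{equation}\label{trace}
\Tr(H_w+z^2)^{-2}=\Tr(\Delta+z^2)^{-2}+T(z)-\partial^2\ln P(z,w).
\end{equation}
Here $T$ depends only on the $l_e$ and the $\gamma_j$. It is rational in $z$ and the $\omega_e$, and its denominator is a product of powers of $z$, $1-\omega_e^2$ and $\det C$.

For $\Omega=0$ the matrix $S$ reduces to the diagonal matrix $s(z)$ with entries
\[
s_j(z)=\alpha_j+\frac{|\beta_j|^2z}{1-z\gamma_j}.
\]
If $j,k$ are the ends of the $e$-th segment, then inverting $C$ gives
\begin{equation}\label{seg}
S_{jj}+S_{kk}=s_j+s_k+\frac{c_e\,\omega_e^2}{1-r_e\,\omega_e^2},
\end{equation}
where
\[
r_e=\frac{(1+z\gamma_j)(1+z\gamma_k)}{(1-z\gamma_j)(1-z\gamma_k)},\qquad
c_e=2z\,\frac{|\beta_j|^2(1-z^2\gamma_k^2)+|\beta_k|^2(1-z^2\gamma_j^2)}{(1-z\gamma_j)^2(1-z\gamma_k)^2}\not\equiv0 .
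\]

\subsection{General position}\label{ssgen}

An \emph{arc} is a geodesic segment $a$ in $M$ of length $\ell_a>0$. It need not be minimizing, and it may be a loop. A point is \emph{self-focal} if all geodesics issuing from it return to it at a common positive time.

For a nonempty set $I\subset\{1,\dots,N\}$, consider the closed chains of $|I|$ arcs which join the points $q_j$, $j\in I$, in some cyclic order. Let $\Sigma_I$ be the set of their lengths. Let $\Lambda$ be the $\QQ$-span of the lengths of all arcs between gluing points.

\begin{definition}
The hybrid manifold $X$, with its couplings, is in \emph{general position} if the following conditions hold.
\begin{itemize}
\item[\rm(G1)] The $3N$ numbers $\alpha_j,|\beta_j|,\gamma_j$ are algebraically independent over $\QQ$.
\item[\rm(G2)] No $q_j$ is self-focal. For $j\neq k$, the points $q_j,q_k$ are not conjugate along any arc, and the sum $\ell_a+\ell_b$ determines the unordered pair $a,b$ of arcs from $q_k$ to $q_j$. The case $a=b$ is included.
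\item[\rm(G3)] $\Sigma_I\cap\Sigma_J=\emptyset$ whenever $I\ne J$ and $|I|\ge2$.
\item[\rm(G4)] The lengths $l_1,\dots,l_n$ are linearly independent over $\QQ$ modulo $\Lambda$.
\end{itemize}
\end{definition}

\begin{prop}
Fix the incidence graph and analytic surfaces $M_i$, none of which has a periodic geodesic flow. Then almost all gluing points, lengths and couplings are in general position. On an orientable surface of genus at least two, the two conditions listed in Theorem \ref{th3} hold for almost all connections and gluing points.
\end{prop}

\begin{proof}
The set of pairs $(x,t)$, $t>0$, with $\exp_x(tv)=x$ for all unit vectors $v$ is analytic. Suppose that its projection to a surface has positive measure. By stratification and Sard's theorem, it contains the graph of a smooth function $t(x)$ over an open set. By the first variation formula, the geodesic with initial direction $v$ returns with direction $v+\nabla t$. This is a unit vector for all $v$, so $\nabla t=0$. Hence the flow at some positive time is the identity on an open set, and therefore everywhere. This is excluded, so almost no point is self-focal.

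By the Gauss lemma, $|v|$ is constant on each component of the analytic set $\exp_x^{-1}(x)$. Each component is therefore a point or a full circle. Thus a point which is not self-focal carries only countably many loops. By Sard's theorem, almost all pairs of points are non-conjugate, and such a pair is joined by countably many arcs.

Fix all gluing points except $y=q_k$, with the properties just obtained. The arcs between the fixed points extend to countably many complete geodesics. For almost every $y$, the point $y$ lies on none of them and is conjugate to no fixed point. Two different arcs from fixed points to $y$ then have terminal unit tangents which are neither equal nor opposite. These arcs belong to countably many smooth local families, and the gradient of $\ell_a$ in $y$ is the terminal unit tangent.

It follows that $\nabla(\ell_a+\ell_b)\neq0$. This gradient determines the pair $a,b$, because a nonzero vector in the plane is a sum of two unit vectors in at most one way. So each equation $\ell_a+\ell_b={\rm const}$, and each nontrivial equation $\ell_a+\ell_b=\ell_{a_1}+\ell_{b_1}$, holds only on a null set. Equations of the second kind give (G2). For (G3) we may assume $I\not\subset J$, after interchanging $I$ and $J$ if necessary. We then take $k\in I\setminus J$ and use equations of the first kind. The space $\Lambda$ is now countable, so (G4) holds almost everywhere, and so does (G1).

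In genus at least two the isometry group is finite, which settles the condition on isometries. The variety ${\rm Hom}(\pi_1M_i,SL_2(\CC))$ is irreducible \cite{RBC} and contains faithful representations, namely lifts of Fuchsian ones. The irreducible representations into $SU(2)$ form a totally real submanifold of maximal dimension in its smooth part. Hence those which kill a given nontrivial element form a null set.
\end{proof}

\section{The complete resolvent expansion}

\subsection{An algebra of Laplace transforms}

A function is \emph{constructible} if it is a complex linear combination of products of globally subanalytic functions and logarithms of positive globally subanalytic functions. On manifolds we use this notion in relatively compact analytic charts. We need two facts.

First, if $f(x,y)$ is constructible and is integrable in $y$ for every $x$, then $\int f(x,y)\,dy$ is constructible \cite[Theorem 1.3]{CM}. Second, by Puiseux's theorem, a bounded constructible function on a bounded interval is analytic outside a finite set. On each side of any point $t_0$ it is locally the sum of a convergent series
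\begin{equation}\label{puis}
\sum_{\nu\ge0}\ \sum_{j=0}^{j_0}c_{\nu j}\,|t-t_0|^{\nu/r}\ln^j|t-t_0| .
\end{equation}

Let $\cA$ be the set of Laplace transforms $F(z)=\int e^{-zt}u(t)\,dt$, for large $\Re z$, of distributions $u$ with the following properties:
\begin{itemize}
\item $e^{-ct}u$ is tempered for some $c$;
\item on every half-line $(-\infty,t_1)$, $u$ is a derivative, of some order, of a bounded constructible function which vanishes for $t<0$.
\end{itemize}
By the first fact, $\cA$ is an algebra, and it is stable under $d/dz$. It contains $z^{\pm1}$, $\ln z$ and $e^{-lz}$ for $l\geq0$.

Let $\KK$ be the algebraically closed field of formal Puiseux series in $1/z$ over $\CC$. We treat $L=\frac1{2\pi}\ln z$ as an indeterminate with $dL/dz=1/(2\pi z)$. For a ring $R$, let $\TT(R)$ be the ring of formal sums $\sum_{t\ge0}c_te^{-tz}$, with $c_t\in R$, whose set of \emph{exponents} $\{t:c_t\ne0\}$ is locally finite.

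Let $F\in\cA$, and let $\eta$ be a smooth cutoff with small support, equal to $1$ near $t_0$. Termwise Fourier transformation of \eqref{puis} gives an asymptotic expansion
\[
\int e^{-zt}\eta(t)u(t)\,dt\sim e^{-t_0z}\sigma_{t_0}(F),\qquad z=ik,\quad k\to+\infty,
\]
with $\sigma_{t_0}(F)\in\KK[L]$. We set $\sigma(F)=\sum_t\sigma_t(F)e^{-tz}$.

\begin{lemma}\label{inj}
The map $\sigma:\cA\to\TT(\KK[L])$ is an injective ring homomorphism which commutes with $d/dz$.
\end{lemma}

\begin{proof}
On any half-line $(-\infty,t_1)$, the distribution $u$ is a finite sum of compactly supported distributions, each singular at one point at most. Under convolution the singular points add and the Fourier transforms multiply. So $\sigma$ is multiplicative. The derivative of each localized transform is the transform of $-t\eta u$. It has an expansion of the same kind, and integration shows that this is the termwise derivative.

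Let $u\neq0$ and $t_0=\min\operatorname{supp}u$. Near $t_0$, a suitable primitive of $u$ vanishes on the left and is a nonzero series \eqref{puis} on the right. Its leading term $c\,(t-t_0)^a\ln^j(t-t_0)$ produces the leading term $c\,\Gamma(a+1)z^{-a-1}(-\ln z)^j$ in the expansion of the transform. Hence $\sigma_{t_0}(F)\ne0$.
\end{proof}

We extend $\sigma$ to the field of fractions of $\cA$. The series $\sigma(T)$ and the entries of $\sigma(S)$ lie in $\TT(\KK)$, and $\sigma_0(S)=s$.

\subsection{Green functions of analytic surfaces}

Let $\tilde M$ be the universal cover of a closed analytic surface. Let $\tilde G(x,y;z)$ be its scalar Green function. For $x=y$ this denotes the regular part, as in the definition of $Q_{jj}$.

\begin{prop}\label{green}
The functions $\tilde G(x,y;\cdot)$, the entries of $Q$, and $\Tr(\Delta+z^2)^{-2}$ belong to $\cA$. For $x\ne y$ one has $\sigma_0(\tilde G(x,y))=0$. Moreover $\sigma_0(\tilde G(x,x))=-L+f_x$, where $f_x\in\CC[[z^{-2}]]$ has a universal constant term.
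\end{prop}

\begin{proof}
Let $\tilde\Delta$ be the scalar Laplacian of $\tilde M$. Put $E(t)=\sin(t\sqrt{\tilde\Delta})/\sqrt{\tilde\Delta}$ for $t\ge0$, and $E(t)=0$ for $t<0$. Hadamard's series converges for analytic metrics \cite{Ha}. So there is $\varepsilon>0$ such that
\[
E(t,x,y)=B(t,x,y)\,\big(t^2-d(x,y)^2\big)_+^{-1/2},\qquad 0<t<3\varepsilon,
\]
where $B$ is analytic and even in $t$, and $B(0,x,x)=1/(2\pi)$.

Choose a piecewise polynomial $\chi\in C^2(\RR)$ equal to $1$ for $t\le\varepsilon$ and to $0$ for $t\ge2\varepsilon$. Put $E_0=\chi E$ and $E_1=E-E_0$. Then
\[
(\partial_t^2+\tilde\Delta)E_0=\delta+K,\qquad K=2\partial_t(\dot\chi E)-\ddot\chi E,
\]
and consequently
\[
E_1=\sum_{j\ge1}E_0*(-K)^{*j}.
\]
Here $*$ means convolution in time and composition in space. The sum is finite on bounded time intervals, since $K$ is supported in $\varepsilon\le t\le2\varepsilon$.

The second primitive in time of $K$ has a continuous constructible kernel. The kernel of $E_0$ is constructible and uniformly integrable. All spatial integrations are over compact sets, by finite speed of propagation. By the first fact above, on any bounded time interval $E_1$ is a time derivative of some order of a continuous constructible kernel.

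Next we bound the growth in $t$. The third primitive of $E_1$ is $h_t(\sqrt{\tilde\Delta})$, where
\[
h_t(\lambda)=\frac12\int_0^t(t-s)^2(1-\chi(s))\frac{\sin s\lambda}{\lambda}\,ds=O\big((1+t)^4(1+\lambda)^{-3}\big)
\]
by two integrations by parts. By the Sobolev inequality its kernel is $O((1+t)^4)$, uniformly in $x,y$. Thus the Laplace transform $\hat E_1(x,y)$ belongs to $\cA$.

The resolvent is the Laplace transform of $E$. For $x\neq y$, the kernel $E_0(t,x,y)$ is constructible and integrable in $t$, and $E(t,x,y)=0$ for $t<d(x,y)$. This proves the claims off the diagonal. On the diagonal we use
\[
\int_d^\infty\frac{e^{-zt}\,dt}{\sqrt{t^2-d^2}}=K_0(zd)=-\ln(zd)+c_0+o(1),\qquad d\to0,
\]
where $c_0$ is a universal constant. We obtain
\[
\tilde G(x,x;z)=\frac{c_0-\ln z}{2\pi}+\int_0^\infty e^{-zt}\Big(\chi(t)B(t,x,x)-\frac1{2\pi}\Big)\frac{dt}t+\hat E_1(x,x).
\]
Near $t=0$ the function multiplying $e^{-zt}$ is analytic and odd. This gives the stated form of $\sigma_0$.

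The wave kernel of $\Delta$ is the sum of the kernels $E(t,x,gy)$ over the deck group, multiplied by holonomies. Only $O(e^{ct})$ terms are nonzero up to time $t$, so the entries of $Q$ lie in $\cA$. Finally, $(\Delta+z^2)^{-2}$ is $(2z)^{-1}$ times the Laplace transform of $t$ times the wave kernel. On the diagonal $tE_0$ becomes $\chi(t)B(t,x,x)$. Integration over $M$ preserves constructibility, so the trace lies in $\cA$.
\end{proof}

The next lemma is special to dimension two.

\begin{lemma}\label{sing}
Let $t_0>0$ and $A=\sigma_{t_0}(\tilde G(x,y))$.
\begin{itemize}
\item[\rm(a)] $A\in\KK$, and $A=0$ unless some arc from $y$ to $x$ has length $t_0$.
\item[\rm(b)] $A$ contains no integer power of $z$, unless all geodesics from $y$ reach $x$ at time $t_0$.
\item[\rm(c)] If exactly one arc from $y$ to $x$ has length $t_0$, and its ends are not conjugate, then $A\ne0$.
\end{itemize}
\end{lemma}

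\begin{proof}
For $t>0$, the kernel $E(\cdot,\cdot,y)$ is a classical Lagrangian distribution with nowhere vanishing principal symbol. Its Lagrangian is the flow-out of $T_y^*\tilde M\setminus0$, see \cite{DG} and \cite[Chapter 25]{Ho}.

Consider a point of this Lagrangian over $(t_0,x)$. By \cite[Theorem 21.2.16]{Ho}, there are coordinates centred at $x$ such that $t$ and the covector $\xi$ parametrize the Lagrangian near that point. This is a condition on the $2$-jet of the coordinates, so we can take them analytic. If $x(t,\xi)$ is the base point, then $\Phi(t,\xi)=\xi\cdot x(t,\xi)$ is an analytic generating function, with $\partial_\xi\Phi=x(t,\xi)$ and $\partial_t\Phi\neq0$. Near $t_0$ and up to a smooth function, $E(t,x,y)$ is therefore a finite sum of integrals
\[
\int_{\RR^2}e^{-i\Phi(t,\xi)}a(t,\xi)\,d\xi,
\]
where $a$ is a classical symbol of order $-1$.

Multiply by $\eta(t)e^{-ikt}$, integrate in $t$, and put $\xi=kr(\cos\theta,\sin\theta)$. The phase becomes $-k(t+r\Phi(t,\theta))$. It is nondegenerate in $(t,r)$. Its critical value is $-kt(\theta)$, where the analytic function $t(\theta)$ solves $\Phi(t,\theta)=0$. Stationary phase leaves a series
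\[
\sum_{\nu\ge0}k^{-\nu}\int e^{-ikt(\theta)}a_\nu(\theta)\,d\theta,\qquad a_\nu\in C_c^\infty .
\]
The critical points of $t(\theta)$ correspond to arcs from $y$ to $x$. They are nondegenerate exactly when the ends of the arc are not conjugate. This proves (c) and the second part of (a).

If $t(\theta)$ is constant, no logarithm occurs, and by analyticity all geodesics from $y$ reach $x$ at that time. Otherwise, near each critical point we can write $t(\theta)=t_0\pm s^p$ with $p\ge2$. The Taylor term $s^j$ of the amplitude contributes a constant times $k^{-(j+1)/p}$, so again no logarithm occurs. This proves (a).

The constant vanishes when $p$ divides $j+1$. For even $p$ the integrand is then odd. For odd $p$, the substitution $s^p\mapsto s$ gives the Fourier transform of a polynomial at $\pm k\ne0$. This proves (b).
\end{proof}

Write $f_j$ for the series $f_x$ at a lift of $q_j$, and $f$ for the corresponding diagonal matrix. We have shown that
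\[
\sigma(Q)=-L+f+Y,
\]
where the entries of $Y$ lie in $\TT(\KK)$ and their exponents are lengths of arcs. We put
\[
p_j^\pm=f_j-s_j(\pm z)\in\KK .
\]

\subsection{Separation of the logarithm}

Consider the monic polynomial
\[
\bP(w)=\det\big(f+Y-\sigma(S)-w\big)\in\TT(\KK)[w].
\]
Its coefficient at the exponent $0$ is $\prod_j(p_j^+-w)^2$, and $\sigma(P(\cdot,w))=\bP(L+w)$.

\begin{prop}\label{curve}
If $X,X'$ are analytic and $H,H'$ are isospectral, then $\bP=\bP'$.
\end{prop}

\begin{proof}
In $\TT(\KK(L))$ write
\[
\frac{\bP(L)}{\bP'(L)}=R_0\exp\Big(\sum_{t>0}R_te^{-tz}\Big).
\]
Since $\bP$ and $\bP'$ are monic, $R_0$ is a quotient of monic polynomials in $L$, and each $R_t$ with $t>0$ vanishes at $L=\infty$. Apply $\sigma$ to the difference of the formulas \eqref{trace} for $H$ and $H'$. By Proposition \ref{green}, the expressions
\[
\partial(\partial R_0/R_0)\qquad\text{and}\qquad e^{tz}\partial^2(R_te^{-tz}),\quad t>0,
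\]
are polynomials in $L$.

No Puiseux series has derivative $1/(2\pi z)$. Hence $\partial(L-p)$ is a nonzero element of $\KK$ for every $p\in\KK$. So if $R\in\KK(L)$ has a pole at $L=p$, then $e^{tz}\partial(Re^{-tz})$ has a pole there of order one higher. It follows that $R_t$ has no poles for $t>0$, and thus $R_t=0$. Similarly, a zero or pole of $R_0$ would be a pole of $\partial R_0/R_0$ and of its derivative. Thus $R_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Proposition \ref{curve} and Lemma \ref{inj}, we have $P(z,w)=P'(z,w)$ for all $w$. Formula \eqref{trace} with $w=0$ then gives
\begin{equation}\label{dec}
\Tr(\Delta+z^2)^{-2}+T=\Tr(\Delta'+z^2)^{-2}+T'.
\end{equation}
So the traces \eqref{trace} for $X$ and $X'$ agree for every $w$. Their meromorphic continuations in $z^2$ determine the spectra.
\end{proof}

\begin{remark}
The same proof applies to a single point interaction on an analytic surface, with $S=\alpha$ and $T=0$. It shows that the spectrum of a pseudo-Laplacian \cite{CdV} determines the Laplace spectrum and the function $Q-\alpha$. The constant term of $\sigma_0(Q-\alpha)$ then gives $\alpha$.
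\end{remark}

\section{Inverse spectral data in general position}

In this section $X$ and $X'$ satisfy the assumptions of Theorem \ref{th2}.

\subsection{The segments and the boundary conditions}

\begin{lemma}\label{lseg}
After renumbering, $l_e=l_e'$, $(\alpha_j,|\beta_j|,\gamma_j)=(\alpha'_j,|\beta'_j|,\gamma'_j)$ and $f_j=f'_j$ for all $e$ and $j$.
\end{lemma}

\begin{proof}
The equality $\bP=\bP'$ gives $N=N'$ and, for $t>0$,
\[
\sigma_t(\tr Q)-\sigma_t(\tr S)=\sigma_t(\tr Q')-\sigma_t(\tr S').
\]
The terms with $S$ and $S'$ contain only integer powers of $z$. The terms with $Q$ and $Q'$ contain none, by Lemma \ref{sing}(b) and (G2). Hence $\sigma_t(\tr S)=\sigma_t(\tr S')$.

By \eqref{seg}, the $e$-th segment contributes a geometric series with ratio $r_e\omega_e^2$ and exponents $2l_e,4l_e,\dots$. The lengths are pairwise incommensurable by (G4). So we can number the segments so that $l_e=l'_e$ and $r_e=r'_e$. By (G1) there is no cancellation in the formula for $r_e$. We can therefore number the ends so that $\gamma_j=\gamma_j'$.

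The exponent $0$ in $\bP=\bP'$ shows that the series $p_j^+$ for $X$ and $X'$ agree up to order. The odd part of $p_j^+$ is $-|\beta_j|^2z/(1-\gamma_j^2z^2)$, and the numbers $|\gamma_j|$ are distinct. So the order is the same, and $|\beta_j|=|\beta_j'|$. The constant terms give $\alpha_j=\alpha'_j$, and then $f_j=f_j'$.
\end{proof}

From now on the series $p_j^\pm$, the matrix $C$ and the function $T$ are common to $X$ and $X'$.

\subsection{The Weyl matrix}

Put $\bP_\pm(w)=\det(p^\pm+Y-w)$. For a nonempty $I\subset\{1,\dots,N\}$ define
\[
W_I=\sum\tfrac12\tr\big(Y_{j_1j_2}Y_{j_2j_3}\cdots Y_{j_rj_1}\big),
\]
where the sum is over the cyclic orders $(j_1,\dots,j_r)$ of $I$. The exponents of $W_I$ lie in $\Sigma_I$.

The adjugate of a $2\times2$ matrix is a linear operation, and on $SU(2)$ it is the inverse. Since $\tilde G$ is symmetric, $Y_{kj}$ is the adjugate of $Y_{jk}$. For block matrices with this symmetry, Dyson's identity \cite{Dy} expresses the determinant as the square of a cycle expansion:
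\begin{equation}\label{dyson}
\bP_\pm=\mathcal D_\pm(W)^2,\qquad
\mathcal D_\pm(W)=\sum_{\mathcal I}\ \prod_{I\in\mathcal I}(-1)^{|I|-1}W_I\prod_{j\notin\bigcup\mathcal I}(p_j^\pm-w).
\end{equation}
Here $\mathcal I$ runs over all families of pairwise disjoint nonempty subsets of $\{1,\dots,N\}$, including the empty family.

With $\kappa_j=\alpha_j-|\beta_j|^2/\gamma_j$ and $\eta_j=|\beta_j|^2/\gamma_j^2$ we have
\begin{equation}\label{pj}
p_j^\pm=\frac{c_0}{2\pi}-\kappa_j\pm\frac{\eta_j}z+O(z^{-2}).
\end{equation}
By (G1), the $2N$ numbers $\kappa_j,\eta_j$ are algebraically independent. In particular, for each sign the series $p_j^\pm$ are pairwise distinct.

\begin{lemma}\label{first}
Let $(\tilde W_I)\neq(W_I)$ be a family in $\TT(\KK)$ with positive exponents. Let $\tau$ be the least exponent occurring in the differences $W_I-\tilde W_I$, and let $\zeta_I$ be their coefficients at $\tau$. Suppose that, for one choice of sign, $\tau$ is not an exponent of $\mathcal D_\pm(W)^2-\mathcal D_\pm(\tilde W)^2$. Then, for this sign and all $j$,
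\begin{equation}\label{res}
\sum_{I\ni j}\frac{\zeta_I}{\prod_{k\in I\setminus\{j\}}(p_j^\pm-p_k^\pm)}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Terms of degree at least two in $W$ contribute to the difference only at exponents larger than $\tau$. So its coefficient at $\tau$ is
\[
2\prod_{k}(p_k^\pm-w)^2\ \sum_I\frac{(-1)^{|I|-1}\zeta_I}{\prod_{k\in I}(p_k^\pm-w)} .
\]
The sum must vanish, and its residue at $w=p_j^\pm$ gives \eqref{res}.
\end{proof}

We would like to treat the $\omega_e$ as independent variables in the identity $\bP=\bP'$. This needs an argument, because the lengths need not be independent modulo $\Lambda+\Lambda'$.

\begin{lemma}\label{vert}
One has $\bP_+=\bP'_+$ and $\bP_-=\bP'_-$.
\end{lemma}

\begin{proof}
We have
\[
P(z,w)\det C=\det\bar\beta\cdot\det\big[(Q-\alpha-w)\bar\beta^{-1}C-z\beta(1-\Omega)\big].
\]
The matrix in brackets is affine in each $\omega_e$, and $\omega_e$ occurs in only four of its columns. So the right side is a polynomial of degree at most $4$ in each $\omega_e$. Its constant term is $\det(1-z\gamma)\det(Q-s(z)-w)$. The coefficient of $\prod\omega_e^4$ is $\det(1+z\gamma)\det(Q-s(-z)-w)$.

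Multiplying $\bP=\bP'$ by $\det C$, we thus obtain
\begin{equation}\label{box}
\sum_{\nu\in\{0,\dots,4\}^n}\bP_\nu\,e^{-(\nu\cdot l)z}=\sum_{\nu\in\{0,\dots,4\}^n}\bP'_\nu\,e^{-(\nu\cdot l)z}.
\end{equation}
The exponents of $\bP_\nu$ lie in $\Lambda$, and those of $\bP'_\nu$ lie in $\Lambda'$. Moreover
\[
\bP_{(0,\dots,0)}=\det(1-z\gamma)\,\bP_+,\qquad \bP_{(4,\dots,4)}=\det(1+z\gamma)\,\bP_-,
\]
and similarly for $X'$. By (G4), different summands on the same side of \eqref{box} have no exponent in common.

By (G4) for $X'$, there are $\QQ$-linear maps $\theta_e:\RR\to\QQ$ which vanish on $\Lambda'$ and satisfy $\theta_e(\nu\cdot l)=\nu_e$. On the exponents of the right side of \eqref{box} they take values in $[0,4]$. Hence $\theta_e\ge0$ on the exponents of $\bP_+$, and $\theta_e\le0$ on those of $\bP_-$.

We claim that $\theta_e$ vanishes on the exponents of all $W_I$. Suppose not, and let $\tilde W_I$ be the sum of those terms of $W_I$ on whose exponents $\theta_e$ vanishes. The number $\tau$ of Lemma \ref{first} then satisfies $\theta_e(\tau)\ne0$. So $\tau$ is not an exponent of $\mathcal D_\pm(\tilde W)^2$, and for one of the signs it is not an exponent of $\bP_\pm$. Thus \eqref{res} holds for that sign. If $\zeta_I\ne0$, then $\tau\in\Sigma_I$. By (G3), each equation \eqref{res} therefore has at most one nonzero term. Hence all $\zeta_I$ vanish, a contradiction.

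By the claim and \eqref{dyson}, all $\theta_e$ vanish on the exponents of $\bP_\pm$. In \eqref{box}, the terms of the summand $\nu=(0,\dots,0)$ on the left can therefore occur on the right only in the summand with the same $\nu$. The same holds for $\nu=(4,\dots,4)$. So every term of $\bP_\pm$ is a term of $\bP_\pm'$. Interchanging $X$ and $X'$ gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We first show that $W_I=W'_I$ for all $I$. Otherwise, apply Lemma \ref{first} with $\tilde W=W'$. By Lemma \ref{vert}, the equations \eqref{res} hold for both signs.

If $\zeta_I\neq0$, then $\tau\in\Sigma_I\cup\Sigma'_I$. By (G3) for $X$ and for $X'$, at most two sets $I$ with $|I|\ge2$ have $\zeta_I\ne0$. There is at least one, since otherwise \eqref{res} would force all $\zeta_I$ to vanish. Choose $j$ lying in exactly one of these sets, say $I$. Then
\[
\zeta_{\{j\}}+\frac{\zeta_I}{\prod_{k\in I\setminus\{j\}}(p_j^\pm-p_k^\pm)}=0
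\]
for both signs, so the product does not depend on the sign. By \eqref{pj}, its term of order $1/z$ gives
\[
\sum_{k\in I\setminus\{j\}}\frac{\eta_j-\eta_k}{\kappa_k-\kappa_j}=0,
\]
which contradicts (G1). Hence $W=W'$.

The blocks $Q_{jj}$ are scalar, being equal to their adjugates. So the sets $I$ with one or two elements, together with Lemmas \ref{lseg} and \ref{inj}, give
\[
Q_{jj}=Q'_{jj},\qquad\tr(Q_{jk}Q_{kj})=\tr(Q'_{jk}Q'_{kj}).
\]

If $q_j$ and $q_k$ lie on different surfaces, then $W_{\{j,k\}}=0$. Suppose that they are distinct points of one surface. For an arc $a$ from $q_k$ to $q_j$, let $U_a\in SU(2)$ be the parallel transport along it. By (G2) and Lemma \ref{sing}, we have $Y_{jk}=\sum_aA_aU_ae^{-\ell_az}$ with $0\ne A_a\in\KK$. Therefore
\begin{equation}\label{gram}
W_{\{j,k\}}=\sum_{a,b}A_aA_b\,\langle U_a,U_b\rangle\,e^{-(\ell_a+\ell_b)z},\qquad
\langle U_a,U_b\rangle=\tfrac12\tr(U_aU_b^{-1}).
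\end{equation}
This series is nonzero, and its least exponent is $2d(q_j,q_k)$. This proves the statement on incidence and distances.

Since $T=T'$, formula \eqref{dec} shows that $\Delta$ and $\Delta'$ are isospectral. In the scalar case $Q_{jk}(z)\ge0$ for $z>0$ and $j\neq k$, so equality of the squares gives $Q=Q'$. Finally, in this case $z^2Q_{jj}(z)\to1/\operatorname{vol}M_i$ as $z\to0$, where $q_j\in M_i$.
\end{proof}

\section{Recovery of the surfaces}

\subsection{Homotopy classes of arcs}

Assume now the hypotheses of Theorem \ref{th3}. Fix $q_j\ne q_k$ on a surface $M_i$. Let $M_i'$ be the corresponding surface of $X'$, and let $\Gamma,\Gamma'$ be the deck groups of the universal covers.

\begin{lemma}\label{mark}
There are an isomorphism $\Gamma\cong\Gamma'$, lifts $x,y$ of $q_j,q_k$, and lifts $x',y'$ of $q'_j,q'_k$ in some order, such that
\begin{equation}\label{marked}
\tilde G(x,gy;z)=\tilde G'(x',gy';z)\qquad\text{for all }g\in\Gamma,\ z>0 .
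\end{equation}
Under this isomorphism the holonomy representations are conjugate.
\end{lemma}

\begin{proof}
Let $a_0$ be the shortest arc from $q_k$ to $q_j$, and lift it to an arc from $y$ to $x$. Any arc $a$ from $q_k$ to $q_j$ lifts to an arc from $g_ay$ to $x$, and every element of $\Gamma$ occurs as some $g_a$. Formula \eqref{gram} does not depend on the frames at $q_j$ and $q_k$. We choose them so that $U_{a_0}=1$. Then $U_a=U(g_a)$, where $U$ is the holonomy representation, and
\begin{equation}\label{class}
\sigma(\tilde G(x,gy))=\sum_{a:\ g_a=g}A_ae^{-\ell_az}.
\end{equation}
We make the same choices on $M_i'$.

The group $U(\Gamma)$ is torsion free. So it contains neither $-1$ nor an element of trace zero, and all the numbers $\langle U_a,U_b\rangle$ are nonzero. Let $\mathcal L=\{\ell_a\}$. By (G2), the set of exponents of \eqref{gram} is exactly $\mathcal L+\mathcal L$. Hence $\mathcal L+\mathcal L=\mathcal L'+\mathcal L'$.

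This implies $\mathcal L=\mathcal L'$. Indeed, the two sets have the same minimum $\ell_{a_0}$. Suppose that $\ell$ is the least element of their symmetric difference, say $\ell\in\mathcal L$. Then $\ell_{a_0}+\ell$ is a sum of two elements of $\mathcal L'$ smaller than $\ell$. These elements lie in $\mathcal L$, contrary to (G2).

We match the arcs by their lengths and compare coefficients in \eqref{gram}. There are signs $\epsilon_a$ such that
\[
A'_a=\epsilon_aA_a,\qquad \epsilon_a\epsilon_b\langle U'_a,U'_b\rangle=\langle U_a,U_b\rangle .
\]
The form $\langle\cdot,\cdot\rangle$ is the Euclidean product of quaternions. So some orthogonal map of the quaternions takes every $U_a$ to $\epsilon_{a_0}\epsilon_aU'_a$. This map fixes $1$. On $SU(2)$ it is therefore an inner automorphism, possibly composed with inversion.

Interchanging $q'_j$ and $q'_k$ reverses the arcs. This inverts $U'_a$ and preserves $\ell_a$ and $A_a'$. After this interchange, if necessary, and a change of frames, we have
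\[
U'(g'_a)=\epsilon_{a_0}\epsilon_a\,U(g_a)\qquad\text{for all }a.
\]
Thus $\Gamma$ and $\Gamma'$ embed in $SU(2)/\{\pm1\}$ with the same image, and $g_a\mapsto g'_a$ is a well-defined isomorphism. Also, $\epsilon_a=\epsilon(g_a)$ depends only on $g_a$.

By \eqref{class} and Lemma \ref{inj}, $\tilde G'(x',gy')=\epsilon(g)\tilde G(x,gy)$. Both Green functions are positive for $z>0$, so $\epsilon(g)=1$.
\end{proof}

\subsection{The metric}

\begin{prop}\label{rigid}
Consider two closed orientable smooth surfaces of genus at least two with a common deck group $\Gamma$. Suppose that \eqref{marked} holds, where $x\notin\Gamma y$ and $x'\notin\Gamma y'$. Then there is a $\Gamma$-equivariant isometry of the universal covers which takes $x$ to $x'$ and $y$ to $y'$.
\end{prop}

\begin{proof}
By uniformization, the first cover is the hyperbolic plane with its metric multiplied by a smooth $\Gamma$-invariant function $\rho>0$. Let $\Delta_0$, $r$ and $dv$ be the hyperbolic Laplacian, distance and area. Then $\tilde G$ is the kernel of $(\Delta_0+z^2\rho)^{-1}$ with respect to $dv$. Since $\Delta_0\ge1/4$, the resolvent identity gives, as $z\to0$,
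\begin{equation}\label{low}
\tilde G(x,y;z)=G_0(x,y)-z^2\int G_0(x,v)\rho(v)G_0(v,y)\,dv+o(z^2),
\end{equation}
where $G_0=-\frac1{2\pi}\ln\tanh\frac r2$. The same holds on the second cover, with a factor $\rho'$.

\emph{The conformal class.} By \eqref{marked} and \eqref{low}, $r(hx,gy)=r(hx',gy')$ for all $g,h\in\Gamma$. In the hyperboloid model this is an equality of Lorentz products $[\cdot,\cdot]$. Every orbit spans $\RR^3$. So $hx\mapsto hx'$ and $gy\mapsto gy'$ extend to equivariant linear maps $\Psi_1,\Psi_2$ with $[\Psi_1\cdot,\Psi_2\cdot]=[\cdot,\cdot]$.

A cocompact Fuchsian group acts absolutely irreducibly on $\RR^3$. Hence $[\Psi_1\cdot,\Psi_1\cdot]$ is a multiple of $[\cdot,\cdot]$. The factor is $1$, because $\Psi_1x=x'$. Thus $\Psi_1=\Psi_2$ is a hyperbolic isometry. We may now assume that the two actions coincide and that $x=x'$, $y=y'$.

\emph{An integral identity.} Put $\phi=\rho-\rho'$. The second term of \eqref{low} gives
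\begin{equation}\label{orth}
\int G_0(x,v)\phi(v)G_0(v,gy)\,dv=0\qquad\text{for all }g\in\Gamma .
\end{equation}
Fix $g\ne1$ with translation length $\ell$. Take Fermi coordinates $(s,u)$ along its axis, so that the metric is $du^2+\cosh^2u\,ds^2$ and $g$ acts by $s\mapsto s+\ell$. We have $G_0\sim e^{-r}/\pi$ as $r\to\infty$, and
\[
\cosh r\big((s,u),(s_1,u_1)\big)=\cosh u\cosh u_1\big(\cosh(s-s_1)-\tanh u\tanh u_1\big).
\]
Consider the function $e^{\nu\ell}G_0(x,v)G_0(v,g^\nu y)$ of $v=(s,u)$. When $s$ and $\nu\ell-s$ tend to $+\infty$, it equals $(c+o(1))\sech^2u$ uniformly in $u$, with $c>0$. Outside the unit balls about $x$ and $g^\nu y$ it is
\[
O\big(e^{-2\operatorname{dist}(s,[0,\nu\ell])}\sech^2u\big),
\]
and its integral over these balls is bounded.

Apply \eqref{orth} to $g^\nu$, multiply by $e^{\nu\ell}/\nu$, and let $\nu\to\infty$. Since $\phi$ is $\ell$-periodic in $s$ and $dv=\cosh u\,du\,ds$, we find
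\begin{equation}\label{xray}
\int_0^\ell\!\int_\RR\phi(s,u)\sech u\,du\,ds=0 .
\end{equation}

\emph{The conformal factor.} For $\lambda\ge0$, let $e_\lambda$ be the even solution of
\[
(\partial_u^2+\tanh u\,\partial_u+\lambda)\,e_\lambda=0,\qquad e_\lambda(0)=1 .
\]
The energy $(\partial_ue_\lambda)^2+\lambda e_\lambda^2$ is nonincreasing for $u\geq0$. So $|e_\lambda|\le1$, and $\partial_ue_\lambda$ is bounded. For $p\ge2$ put
\[
\mu_p(\lambda)=\int_\RR e_\lambda(u)\sech^pu\,\cosh u\,du .
\]
We have $(\partial_u^2+\tanh u\,\partial_u)\sech^pu=(p^2-p)\sech^pu-p^2\sech^{p+2}u$. Integration by parts gives
\[
p^2\mu_{p+2}(\lambda)=(\lambda+p^2-p)\,\mu_p(\lambda).
\]
For large $p$ the weight concentrates at $u=0$, so $\mu_p(\lambda)>0$. It follows that $0<\mu_2(\lambda)\le\pi$.

Expand $\phi=\sum_\lambda\phi_\lambda$ in eigenfunctions of $\Delta_0$ on the closed surface. The function $u\mapsto\int_0^\ell\phi_\lambda(s,u)\,ds$ solves the same differential equation as $e_\lambda$. Its even part is therefore $e_\lambda(u)\int_0^\ell\phi_\lambda(s,0)\,ds$. So \eqref{xray} says that the smooth function $\sum_\lambda\mu_2(\lambda)\phi_\lambda$ has zero integral over every closed geodesic.

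On a closed negatively curved surface such a function vanishes, by the theorem of Guillemin and Kazhdan \cite{GK}. Since $\mu_2(\lambda)>0$, we conclude that $\rho=\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Theorem \ref{th2}, the graphs and the lengths of the segments agree. Fix a surface $M_i$. For each pair $q_j\ne q_k$ on it, Lemma \ref{mark} and Proposition \ref{rigid} give an isometry $\psi_{jk}:M_i\to M_i'$. It takes $\{q_j,q_k\}$ to $\{q'_j,q'_k\}$ and identifies the flat bundles.

Let $q_h$ be a third gluing point on $M_i$. The isometry $\psi_{jh}^{-1}\psi_{jk}$ takes the gluing point $\psi_{jk}^{-1}(q'_j)$ to the gluing point $\psi_{jh}^{-1}(q'_j)$, so it is the identity. Hence all the $\psi_{jk}$ equal one map $\psi$, and
\[
\psi^{-1}(q'_j)\in\{q_j,q_k\}\cap\{q_j,q_h\}=\{q_j\}.
\]
These maps, one for each surface, extend along the segments to the required isometry.
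\end{proof}

\end{document}
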